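\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb R}
\def\l{\lambda}
\def\e{\varepsilon}
\def\SL{\sqrt{L_\Omega}}
\DeclareMathOperator{\dist}{dist}

\title[Spectral multipliers for Dirichlet sub-Laplacians]
{Spectral multipliers and Bochner-Riesz summability for Dirichlet sub-Laplacians on domains of the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every Heisenberg group we construct a smooth bounded domain on which the critical order in H\"ormander's multiplier theorem for the Dirichlet sub-Laplacian is half the homogeneous dimension. Thus the theorem of Hebisch and M\"uller-Stein does not extend to smooth domains. A weighted Plancherel estimate shows that it does extend to vertical cylinders.
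\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be the sub-Laplacian of the Heisenberg group $\R^n_z\times\R_u$,
\begin{equation}\label{heis}
L=-\sum_{j=1}^n(\partial_{z_j}+z_j^\perp\partial_u)^2 ,
\end{equation}
where $n$ is even and $z^\perp=iz$ in $\R^n=\mathbb C^{n/2}$. Our counterexample also covers the Grushin operator
\begin{equation}\label{grus}
L=-\Delta_z-|z|^2\partial_u^2,\qquad n\ge1 .
\end{equation}
In both cases the topological dimension is $d=n+1$ and the homogeneous dimension is $Q=n+2$. For an open set $\Omega$, let $L_\Omega$ be the Dirichlet realization of $L$, that is, the Friedrichs extension from $C_c^\infty(\Omega)$. A bounded Borel function $F$ defines a bounded operator $F(L_\Omega)$ on $L^2(\Omega)$, and we ask how smooth $F$ has to be for this operator to act on $L^p(\Omega)$. Fix $0\ne\chi_0\in C_c^\infty(0,\infty)$, and let $s(\Omega)$ be the infimum of all $s>0$ for which
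$$
\|F(L_\Omega)\|_{L^1\to L^{1,\infty}}\le C\sup_{t>0}\|\chi_0F(t\cdot)\|_{W^s_\infty}\qquad\text{for all }F .
$$

On the whole Heisenberg group, Christ \cite{Ch} and Mauceri and Meda \cite{MaMe} showed that $s>Q/2$ suffices. Hebisch \cite{He} and M\"uller and Stein \cite{MuS} then found that the critical order is $d/2$. For \eqref{grus} the same is proved in \cite{MS}, and versions depending on $p$ are given in \cite{CO,Ni}. On a domain, the known bounds are
\begin{equation}\label{gap}
d/2\le s(\Omega)\le Q/2 .
\end{equation}
The upper bound is due to Duong, Ouhabaz and Sikora \cite{DOS}. The lower bound is a case of the theorem of Martini, M\"uller and Nicolussi Golo \cite{MMG}. To our knowledge it has not been decided whether the Hebisch-M\"uller-Stein theorem survives a boundary condition, even on smooth bounded domains. We show that it does not, and that the upper bound in \eqref{gap} is attained.

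\begin{theorem}\label{thm1}
Let $L$ be given by \eqref{heis} or \eqref{grus}. There is a bounded domain $\Omega$ with $C^\infty$ boundary, diffeomorphic to a ball, such that $s(\Omega)=Q/2$. More precisely, for $1<p<\infty$,
$$
\lim_{|\alpha|\to\infty}\frac{\log\|L_\Omega^{i\alpha}\|_{p\to p}}{\log|\alpha|}=Q\,\Big|\frac1p-\frac12\Big| .
$$
\end{theorem}

The homogeneous dimension also enters Bochner-Riesz summability.

\begin{theorem}\label{thm2}
Let $\Omega$ be the same domain, $1\le p\le\infty$ and $\delta\ge0$. If the means $(1-tL_\Omega)_+^\delta$, $t>0$, are uniformly bounded on $L^p(\Omega)$, then $\delta\ge Q|1/p-1/2|-1/2$.
\end{theorem}

For $p=1$ this reads $\delta\ge d/2$, whereas on the whole space $\delta>(d-1)/2$ is enough.

On the whole space, $Q$ can be replaced by $d$ because the frequency $\mu$ dual to $u$ is conserved. A wave with $\sqrt L\sim\l$ then stays in a region $|z-z_0|\lesssim\l/|\mu|$, and weighted $L^2$ estimates exploit this confinement. A boundary can lower $\mu$. Our domain has a dimple at a characteristic point, and a wave that starts there occupies a volume of about $\l^{-Q}$. It creeps along the boundary as a whispering gallery wave, while $\mu$ falls from about $\l^2$ to $\l$. At an inflection point it leaves the boundary as a narrow beam. Two mirrors then spread the beam over a volume of about $1$, in a time $O(\log\l)$.

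When the boundary preserves $\mu$, the weighted method can be repaired by including the distance to the boundary in the weight. This needs very little regularity.

\begin{theorem}\label{thm3}
Let $L$ be given by \eqref{heis}. Let $\omega\subset\R^n$ be a non-empty open set such that
\begin{equation}\label{mink}
|\{z:\ |z-z_0|\le R,\ \dist(z,\partial\omega)\le\rho\}|\le C\rho R^{n-1}
\end{equation}
for all $z_0$ and $0<\rho\le R$. Then $s(\omega\times\R)=d/2$.
\end{theorem}

Condition \eqref{mink} holds for convex sets, for bounded Lipschitz domains and for their exteriors.

\medskip

\noindent{\bf Questions.} Theorems \ref{thm1} and \ref{thm3} give exact values. Theorem \ref{thm2} is only a necessary condition, and we do not know whether it is optimal. We also do not know $s(\Omega)$ for the Kor\'anyi ball.

\medskip

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the frequency, and $A\sim B$ if also $B\lesssim A$. A quantity is \emph{negligible} if it decays faster than every power of the frequency.

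\section{Heat kernel bounds and the geometry of the domain}

Let $\varrho$ be the control distance of $L$. Its balls satisfy $|B(x,aR)|\lesssim a^Q|B(x,R)|$ for $a\ge1$, and the heat kernel of $L$ has Gaussian upper bounds \cite{VSC,RS}. By domination \cite{Ou}, the heat kernel $p_t$ of $L_\Omega$ obeys the same bounds. We use the following consequences.

\begin{theorem}\label{known}
The following hold with constants independent of the open set $\Omega$.

\noindent{\rm (a)} $s(\Omega)\le Q/2$.

\noindent{\rm (b)} $\int_\Omega|p_{2+it}(x,y)|^2\varrho(x,y)^M\,dx\le C_M|B(y,1)|^{-1}(1+|t|)^M$ for all $M\ge0$ and $t\in\R$.

\noindent{\rm (c)} If $K_r$ is the kernel of $F(L_\Omega)(1-e^{-r^2L_\Omega})$, then
$$
\|F(L_\Omega)\|_{L^1\to L^{1,\infty}}\lesssim\|F\|_\infty+\sup_{r,y}\int_{\varrho(x,y)\ge r}|K_r(x,y)|\,dx .
$$
\end{theorem}

\begin{proof}
See \cite[Theorem 3.1 and Lemma 4.1]{DOS} for (a) and (b), and \cite{DM} for (c).
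\end{proof}

On functions of $r=|z|$ and $u$, both operators equal $-\partial_r^2-\frac{n-1}r\partial_r-r^2\partial_u^2$. We give the half-plane $r>0$ the metric $dr^2+r^{-2}du^2$, whose curvature is $-2/r^2$. We identify a function $v$ on this surface with the function $c_nr^{-n/2}v(|z|,u)$ on $\R^n\times\R$, with $c_n$ chosen to preserve $L^2$ norms. Then
\begin{equation}\label{red}
L=-\Delta+\frac{n(n-4)}{4r^2},
\end{equation}
where $\Delta$ is the Laplace-Beltrami operator.

A unit speed curve satisfies $r'=\cos\varphi$, $u'=r\sin\varphi$ for an angle $\varphi$. Its geodesic curvature towards the right is $\kappa=r^{-1}\sin\varphi-\varphi'$. The geodesics with $\sin\varphi>0$ are
$$
r=c\sin\varphi,\qquad u=u_0+\tfrac12c^2(\varphi-\sin\varphi\cos\varphi).
$$
The maps $(r,u)\mapsto(cr,c^2u+u_0)$, which we call \emph{homotheties}, multiply distances by $c$ and act transitively on these geodesics.

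Let $\Gamma$ be the curve that starts at the origin and satisfies
$$
\sin\varphi=\frac{1+r^2}4,\qquad 0<\varphi<\frac\pi2,\qquad 0\le r\le\frac65 .
$$
It is the graph of a smooth function of $r^2$, and $\kappa=(1-r^2)/(4r)$. So $\kappa>0$ for $r<1$, and $\kappa$ has a simple zero at the point $P$ where $r=1$. The geodesic $\gamma_0$ tangent to $\Gamma$ at $P$ satisfies $\sin\varphi=r/2$. It lies strictly below $\Gamma$ for $1<r\le6/5$.

\begin{lemma}\label{domain}
There is a bounded region $D$ of the half-plane with the following properties.

\noindent{\rm (i)} $D$ is the profile of a smooth bounded domain of revolution $\Omega$, diffeomorphic to a ball. The boundary of $D$ contains $\Gamma$, with $D$ lying below it, and two geodesic arcs, called the mirrors.

\noindent{\rm (ii)} A geodesic segment in $D$ meets both mirrors orthogonally, and the resulting periodic billiard orbit is hyperbolic.

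\noindent{\rm (iii)} The billiard ray that leaves $P$ along $\gamma_0$ is reflected alternately by the two mirrors and converges exponentially to this orbit. Its closure meets $\partial D$ only at $P$ and at interior points of the mirrors.
\end{lemma}

\begin{proof}
Let $a,b$ be the points of $\gamma_0$ with $r=3/2$ and $r=7/4$, and $\varphi<\pi/2$. Let $M_a,M_b$ be short geodesic arcs orthogonal to $\gamma_0$ at these points. They are graphs of decreasing functions of $r$.

A reflection in a geodesic arc leaves the normal component $J$ of a Jacobi field and its derivative unchanged, up to orientation. So the linearized return map of the orbit $aba$ is the monodromy matrix of $J''=2r^{-2}J$. This matrix has determinant $1$ and positive entries. Hence its eigenvalues are $\Lambda>1$ and $\Lambda^{-1}$, the unstable solution has $JJ'>0$, and the stable solution has $JJ'<0$.

By the stable manifold theorem there is a trajectory converging exponentially to $aba$ which leaves $M_a$ at a point $a_0$, as close to $a$ as we wish, with $r(a_0)<3/2$. Its returns $a_1,a_2,\dots$ move strictly monotonically towards $a$. Shorten $M_a$ to a closed arc that has $a$ and $a_1$ in its interior and does not contain $a_0$. A homothety close to the identity carries the geodesic of the first segment of the trajectory onto $\gamma_0$. Apply it to the two arcs and to the trajectory, and prolong the first segment backwards to $P$.

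Every segment of this ray is the graph of an increasing function of $r$. Hence, apart from the reflection points and their limits, the closure of the ray lies strictly above $M_a$ and strictly below $M_b$ over the corresponding intervals of $r$. So there are smooth functions $g_-<g_+$ on $[0,2]$ such that $g_-$ is constant near $0$, its graph contains $M_a$, the graph of $g_+$ contains $\Gamma$ and $M_b$, and the ray runs between the two graphs as required in (iii). Close the region between the graphs by a smooth arc in $r\ge2$.
\end{proof}

We fix this domain. Let $s$ be arc length on $\Gamma$, measured from the origin, and let $s_0$ correspond to $P$. After a homothety we may assume that $\kappa'(s_0)=-1$.

Consider the rays that leave $P$ at an angle $\theta$ to $\gamma_0$, counted towards $D$. They are reflected by the mirrors and ignore $\Gamma$. Let $\tau$ be arc length along them, and put $\Lambda_j=\Lambda^{j/2}$. Uniform estimates like the next ones go back to Ikawa \cite{Ik}.

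\begin{lemma}\label{fan}
There is $c_0>0$ such that, between their $j$-th and $(j+1)$-st reflections, the rays with $|\theta|\le c_0/\Lambda_j$ sweep a strip $\Sigma_j$ on which $(\tau,\theta)$ are coordinates. There the metric is $d\tau^2+J^2d\theta^2$, and $J>0$ takes the same value before and after a reflection. On $\Sigma_0$, the function $J/\tau=1+O(\tau^2)$ is smooth. On $\Sigma_j$, $j\ge1$, we have uniformly in $j$
$$
J\sim\Lambda_j,\qquad|\partial_\theta^kJ|\le C_k\Lambda_j^{k+1},\qquad|\partial_\tau^kJ|\le C_k\Lambda_j .
$$
The strips $\Sigma_j$, $j\ge1$, and the part of $\Sigma_0$ where $\tau^2>C|\theta|$, lie in $D$ except for their ends on the mirrors.
\end{lemma}

\begin{proof}
The form of the metric follows from the first variation formula, and the continuity of $J$ from the law of reflection. On $\Sigma_0$ we have geodesic polar coordinates. Near $P$ the signed distance of a ray to $\Gamma$ is at least $c\tau^3-C|\theta|\tau$, which gives the last assertion for $\Sigma_0$.

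Let $\Phi$ be the return map, with its fixed point at $0$. In a suitable norm, $\|D\Phi(x)\|\le\Lambda(1+C|x|)$. Let $x_i(\theta)=\Phi^i(x_0(\theta))$ be the successive states of the ray at the first mirror it meets. Suppose that $|x_i'|\le C_1\Lambda^i$ for $i<l$ and $|\theta|\le c_0\Lambda^{-l}$. Then
$$
|x_i(\theta)-x_i(0)|\le C_1c_0\Lambda^{i-l}\qquad\text{and}\qquad|x_i(0)|\lesssim e^{-ci}.
$$
If $C_1c_0$ is small, $\prod_{i<l}(1+C|x_i(\theta)|)$ is therefore bounded independently of $C_1$ and $l$. Taking $C_1$ large and then $c_0$ small, we get $|x_l'|\le C_1\Lambda^l$ by induction. In particular the rays stay within $O(c_0)$ of the central one. For $k\ge2$, the chain rule and induction on $k$ give
$$
|x_{i+1}^{(k)}|\le\Lambda(1+C|x_i|)\,|x_i^{(k)}|+C_k\Lambda^{ik},
$$
so $|x_i^{(k)}|\lesssim\Lambda^{ik}$. This proves the upper bounds for $J$ and its derivatives.

On the central ray, $J''=2r^{-2}J$, $J(0)=0$ and $J'(0)=1$. Thus $Z=J'/J$ is positive and solves $Z'+Z^2=2r^{-2}$. The unstable field of the periodic orbit gives a positive periodic solution $Z_*$ of the limiting equation, and
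$$
(Z-Z_*)'=-(Z+Z_*)(Z-Z_*)+O(e^{-c\tau}).
$$
So $Z-Z_*$ decays exponentially, and $J(\tau,0)\sim\Lambda_j$ on $\Sigma_j$. In the variables $(\tau,\Lambda_j\theta)$, the parametrization of $\Sigma_j$ is now uniformly bounded in $C^2$ and uniformly non-degenerate on $\theta=0$. After decreasing $c_0$, it is injective and $J\sim\Lambda_j$ throughout.
\end{proof}

\section{Approximate solutions of the Helmholtz equation}

In this section we construct a function that nearly solves $LU=\l^2U$ and vanishes on $\partial D$. It follows $\Gamma$ up to $P$, and then follows the ray of Lemma \ref{domain}. We put
$$
h=\l^{-1/5}.
$$

Let $\nu$ be the distance to $\Gamma$. Then $(s,\nu)$ are coordinates on a collar $0\le\nu\le cs$, in which the metric is $d\nu^2+G^2ds^2$, with $G=1$ and $\partial_\nu G=-\kappa$ on $\Gamma$. When it is dilated by $1/s$, the curve $\Gamma$ converges smoothly to a parabola as $s\to0$. Hence $c$ can be chosen uniformly, and $|\partial_s^j\partial_\nu^kG|\lesssim s^{-j-k}$. By \eqref{red},
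$$
G^{1/2}LG^{-1/2}=-\partial_\nu^2-\partial_sG^{-2}\partial_s+O(s^{-2}),\qquad G^{-2}=1+2\kappa\nu+O(\nu^2/s^2).
$$
So, for $\l s\ge1$,
\begin{equation}\label{parax}
\frac{L-\l^2}{2\l}\big(G^{-1/2}e^{i\l s}\psi\big)=G^{-1/2}e^{i\l s}\Big(-i\psi_s-\frac{\psi_{\nu\nu}}{2\l}+\l\kappa\nu\psi+E\psi\Big),
\end{equation}
where
$$
|E\psi|\lesssim\frac{\l\nu^2+\l^{-1}}{s^2}|\psi|+\frac\nu s|\psi_s|+\frac1\l|\psi_{ss}| .
$$

Before the inflection point we use the classical whispering gallery ansatz; see \cite{BB}. Let $\phi$ be the normalized ground state of $-\phi''+x\phi=\omega_1\phi$ on $x>0$ with $\phi(0)=0$. It is a translate of the Airy function and decays rapidly with all its derivatives. For $0<s<s_0$ set
\begin{equation}\label{airy}
\begin{gathered}
a=(2\l^2\kappa)^{1/3},\qquad q=-\frac{\l a'}{2a},\qquad\Theta(s)=\int_0^s\frac{\omega_1a^2}{2\l},\\
\psi^-=a^{1/2}\phi(a\nu)\,e^{iq\nu^2-i\Theta}.
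\end{gathered}
\end{equation}

\begin{lemma}\label{gallery}
Let $\l^{-1}\le s\le s_0-h$ and $\ell=\min\{s,s_0-s\}$. For $\psi=\psi^-$, the bracket on the right of \eqref{parax} has $L^2(d\nu)$ norm $O(\l a^{-2}\ell^{-2})$. This is $O(s^{-1}(\l s)^{-1/3})$ for $s\le s_0/2$, and $O(\ell^{-1}(h/\ell)^{5/3})$ for $s\ge s_0/2$.
\end{lemma}

\begin{proof}
We have $\kappa\sim1/s$ for $s\le s_0/2$ and $\kappa\sim\ell$ for $s\ge s_0/2$. This gives the last sentence, and shows that $1/\ell\lesssim a^2/\l$. Also $|\kappa^{(k)}|\lesssim\kappa\ell^{-k}$.

By direct computation, the first three terms of the bracket add up to
$$
(q'+2q^2/\l)\,\nu^2\psi^-=O(\l\ell^{-2})\,\nu^2\psi^- ,
$$
which has the asserted size. In $E\psi^-$, each factor $\nu$ contributes $1/a$ and each $s$-derivative contributes $a^2/\l$. Since $a\lesssim\l$ and $a^3\lesssim\l^2/s$,
$$
\|E\psi^-\|_{L^2(d\nu)}\lesssim\frac{\l}{a^2s^2}+\frac a{\l s}+\frac{a^4}{\l^3}\lesssim\frac\l{a^2s^2}.\qedhere
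$$
\end{proof}

Near $P$ we put $s=s_0+hy$ and $\nu=h^3x$. For bounded $y$, the operator in the bracket of \eqref{parax} becomes $h^{-1}(S+O(h))$, where
$$
S=-i\partial_y-\tfrac12\partial_x^2-yx .
$$
The equation $S\Psi=0$ is due to Popov \cite{Po}. For $y<0$, let $\Psi^-$ be given by \eqref{airy} with $\l=1$, $\kappa=-y$ and $(y,x)$ in place of $(s,\nu)$. For $y>0$ and $A\in C_c^\infty(\R)$, let
$$
\Psi^+=y^{-1/2}e^{i\mathcal A}A(\vartheta),\qquad\vartheta=\frac{x-y^3/6}y,\qquad\mathcal A=\frac{\vartheta^2y}2+\frac{\vartheta y^3}2+\frac{7y^5}{120}.
$$
Then $\|S\Psi^-(y)\|_2\lesssim|y|^{-8/3}$ and $\|S\Psi^+(y)\|_2\le y^{-2}\|A''\|_2$.

The next lemma is a form of the searchlight asymptotics of Smyshlyaev and Kamotski \cite{SK}. We include a proof of the version we need.

\begin{lemma}\label{popov}
Let $\eta>0$. There are $y_-\le-1/\eta$ and $A\in C_c^\infty(\R)$ with $\|A\|_2=1$ such that the following holds for all large $y_+$. There is a smooth function $\Psi$ on $\R\times[0,\infty)$, of Schwartz class in $x$ and vanishing at $x=0$, such that $\Psi=\Psi^-$ for $y\le y_-$, $\Psi=\Psi^+$ for $y\ge y_+$, and
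$$
\sum_{k\in\mathbb Z}\|S\Psi\|_{L^2([k,k+1]\times\R_+)}\le\eta .
$$
\end{lemma}

\begin{proof}
The substitution $\Psi=e^{i(xy^2/2-y^5/40)}\Xi$ turns $S\Psi=0$ into
$$
\Xi_y=\tfrac i2\Xi_{xx}-\tfrac12y^2\Xi_x .
$$
The generators are skew-adjoint on the fixed domain $H^2\cap H_0^1(\R_+)$ and depend smoothly on $y$. By Kato's theorem \cite{Ka}, data in this domain give a solution in $C(\R;H^2\cap H_0^1)\cap C^1(\R;L^2)$ with constant $L^2$ norm. Let $\Psi^0$ be the solution with $\Psi^0(y_-)=\Psi^-(y_-)$. If $|y_-|$ is large, Duhamel's formula shows that $\|\Psi^0-\Psi^-\|_2$ is as small as we wish on $[y_-,y_-+1]$.

The corresponding $\Xi$ satisfies
$$
\frac d{dy}\|\Xi_x\|_2^2=-\tfrac12y^2|\Xi_x(y,0)|^2\le0 .
$$
Put $\xi=x-y^3/6$ and $W(y,\xi)=\Xi(y,x)$. Then $W$ solves the free Schr\"odinger equation on $\xi>-y^3/6$. For a bounded Lipschitz function $w$ we have $\frac d{dy}\int w(\xi)|W|^2=\int w'\,{\rm Im}(\overline WW_\xi)$. Taking $w=\min\{\xi^2,M\}$ and letting $M\to\infty$, we obtain
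$$
\|W_\xi\|_2\lesssim1,\qquad\|\xi W\|_2\lesssim y\qquad(y\ge1).
$$

Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and let $\widetilde W=\chi(\xi/y^2)W$. For large $y$ this function is supported away from $\xi=-y^3/6$, and
$$
\|W-\widetilde W\|_2\lesssim y^{-1},\qquad\|(i\partial_y+\tfrac12\partial_\xi^2)\widetilde W\|_{L^2(\R)}\lesssim y^{-2}.
$$
Hence $W$ is asymptotic in $L^2$ to a free solution on the line. Such a solution is in turn asymptotic to $y^{-1/2}e^{i\xi^2/2y}A_0(\xi/y)$, and here $\|A_0\|_2=1$. Choose $A$ close to $A_0$. Since $\mathcal A=\xi^2/2y+xy^2/2-y^5/40$, the norm $\|\Psi^0-\Psi^+\|_2$ is as small as we wish for all large $y$.

On $[y_-,y_+]$, approximate $\Xi$ in $H^1_yL^2_x\cap L^2_yH^2_x$ by a smooth function that is compactly supported in $x$ and vanishes at $x=0$. Undo the substitution. Join the result to $\Psi^-$ on $[y_-,y_-+1]$ and to $\Psi^+$ on $[y_+-1,y_+]$ by a partition of unity in $y$. As $S$ is of first order in $y$, the joining errors are controlled by the $L^2$ differences just estimated.
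\end{proof}

Beyond the inflection point we use geometrical optics. On $\Sigma_j$ let
\begin{equation}\label{wkb}
U^j=(-1)^je^{i\l(s_0+\tau)-i\Theta(s_0)}(h^2J)^{-1/2}A(\theta/h^2).
\end{equation}
By Lemma \ref{fan}, $U^j+U^{j+1}=0$ on the mirror where the two strips are joined. We write $\sigma=s$ on the collar and $\sigma=s_0+\tau$ on the strips.

Fix $0<\e<1/20$. Let $\l_0$ be large, and put
$$
N=\l_0^{1-\e},\qquad t_1=\l_0^{-1+2\e}.
$$
Let $j_*$ be any integer such that
\begin{equation}\label{jstar}
\l_0^{-2\e}\le\l_0^{-2/5}\Lambda_{j_*}\le\l_0^{-\e/2}.
\end{equation}
Let $T\sim\log\l_0$ be the value of $\sigma$ at the middle of the central ray of $\Sigma_{j_*}$. Let $c_1>0$ be a fixed number, less than one tenth of the distance between the mirrors.

\begin{proposition}\label{helm}
Let $0<\eta<1$ and let $\l_0$ be large. For $|\l-\l_0|\le N$ there is a function $U_\l\in C^\infty(\overline D)$, vanishing on $\partial D$, with the following properties.

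\noindent{\rm (i)} Both $U_\l$ and $R_\l=(2\l)^{-1}(L-\l^2)U_\l$ are sums of $O(\log\l_0)$ pieces $e^{i\l\sigma}\rho_\l$. Each piece lives in the collar or in one strip, with $\sigma$ in an interval $I\subset[t_1/4,T+3c_1]$ that does not depend on $\l$. Moreover $|I|\gtrsim t_1$ and
\begin{equation}\label{symb}
\|\partial_\l^k\rho_\l\|_2\le C_k\l_0^{C}(\l_0^{-\e}|I|)^k,\qquad k\ge0 .
\end{equation}

\noindent{\rm (ii)} The pieces of $R_\l$ with $t_1/2\le\sigma\le T+2c_1$ satisfy
$$
\sum|I|^{1/2}\sup_\l\|\rho_\l\|_2\le C\eta,
$$
with $C$ independent of $\eta$.

\noindent{\rm (iii)} For $|\sigma-T|\le2c_1$, the piece of $U_\l$ is $U^{j_*}$, and the piece of $R_\l$ has norm $O(\l_0^{-1+4\e})$.
\end{proposition}

\begin{proof}
Take $y_\pm$, $A$ and $\Psi$ from Lemma \ref{popov}. We use $G^{-1/2}e^{i\l s}\psi^-$ for $y\le y_-$, then
\begin{equation}\label{inner}
G^{-1/2}e^{i\l s-i\Theta(s_0)}h^{-3/2}\Psi(y,x)\qquad\text{for }y_--1\le y\le y_++1,
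\end{equation}
and $\sum_{j\le j_*}U^j$ from $y=y_+$ onwards. If $y_+$ and $\l_0$ are large, then \eqref{jstar} and Lemma \ref{fan} show that this sum is defined and meets $\partial D$ only on the mirrors.

We compare these expressions where they overlap. On $[y_--1,y_-]$ we have $\kappa=-hy(1+O(h))$, and so
$$
\psi^-=e^{-i\Theta(s_0)}h^{-3/2}(\Psi^-+O(h))
$$
in every Schwartz seminorm. For the other overlap, the length element of a curve $x=x(y)$ is
$$
\big(G^2+(d\nu/ds)^2\big)^{1/2}ds=h\big[1+h^4\big(\tfrac12\dot x^2+yx+O(h)\big)\big]dy,
$$
where the error is smooth in all variables, including $h$. The extremals of $\frac12\dot x^2+yx$ through the origin are $x=\vartheta y+y^3/6$, and their action is $\mathcal A$. By smooth dependence on $h$, for $y\in[y_+,y_++1]$ and bounded $x$,
$$
\l(s_0+\tau-s)=\mathcal A+O(h),\qquad\theta/h^2=\vartheta+O(h),\qquad J=hy(1+O(h)),
$$
with all derivatives. So $U^0$ equals \eqref{inner} with $\Psi^++O(h)$ in place of $\Psi$.

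Join the three expressions by a partition of unity in $y$. Cut off smoothly in $t_1/4\le s\le t_1/2$ and in $T+2c_1\le\sigma\le T+3c_1$. Cut off also at the edge $\nu\sim s$ of the collar; this error is negligible, because $as\gtrsim\l_0^\e$. We have now defined $U_\l$.

The intervals $I$ are taken dyadic in $\sigma$ for $\sigma\le s_0/2$, and of length $\l_0^{-1/5}$ in the range of \eqref{inner}. They are dyadic in $|\sigma-s_0|$ on the rest of the collar and on $\Sigma_0$, and of length $\sim1$ on the other strips. A derivative in $\l$ costs $O(1/\l_0)$, unless it falls on $e^{-i\Theta}$. In that case it costs $\l_0^{-2/3}\min\{\sigma,1\}^{1/3}\lesssim\l_0^{-\e}|I|$. This proves (i).

By Lemma \ref{gallery}, the range $y\le y_--1$ contributes $O(\l_0^{-2\e/3}+|y_-|^{-5/3})$ to the sum in (ii). By Lemma \ref{popov}, the range of \eqref{inner} contributes at most $C\eta+O(h)$, where the last constant depends on $\Psi$. On a strip, for any function $A_1$ of $\theta$,
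$$
(-\Delta-\l^2)\big(e^{i\l\tau}J^{-1/2}A_1\big)=e^{i\l\tau}\Big[\frac{\partial_\tau^2J^{1/2}}{J^{1/2}}-(J^{-1}\partial_\theta)^2\Big]\big(J^{-1/2}A_1\big).
$$
By Lemma \ref{fan}, the norm of $R_\l$ on a cross-section $\tau={\rm const}$ is therefore at most $C_A\l^{-1}(h^2J)^{-2}=C_AhJ^{-2}$. This gives (iii). It also shows that the strips contribute at most $C_A(1/y_++h)$ to the sum in (ii). We choose $y_+$ large after $A$, and $\l_0$ last.
\end{proof}

\section{Functional calculus on wave packets}

We now superpose the functions $U_\l$. Fix $\beta\in C_c^\infty(-1,1)$ with $2\pi\|\beta\|_2^2=1$, and let $B(\l)=N^{-1/2}\beta((\l-\l_0)/N)$. Call a function $m$ \emph{admissible} if it is supported in $|\l-\l_0|\le2N$ and $|m^{(k)}|\le C_k\l_0^{-k\e/2}$ for all $k\ge0$. For such $m$, and for $m=1$, define
$$
g_m=\mathbf 1_{\{|\sigma-T|\le c_1\}}\int B(\l)m(\l)e^{-i\l T}U^{j_*}\,d\l .
$$
The area element is $J\,d\sigma\,d\theta$. Integration by parts in $\l$ shows that the integral is negligible for $|\sigma-T|\ge c_1$. So Plancherel's theorem in $\sigma$, together with \eqref{wkb} and \eqref{jstar}, gives
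\begin{equation}\label{gm}
\|g_m\|_2^2=2\pi\|Bm\|_2^2+O(\l_0^{-\infty}),\qquad\|g_m\|_\infty\lesssim\l_0^{\e}\|Bm\|_1 .
\end{equation}
Since $r\sim1$ on $\Sigma_{j_*}$, the second bound also holds in $L^\infty(\Omega)$.

\begin{proposition}\label{packet}
Let $\l_0$ be large. There are $f,w\in L^2(\Omega)$ such that
\begin{align}
&\|f\|_p\lesssim t_1^{Q(1/p-1/2)},\qquad1\le p\le2,\label{p1}\\
&\|e^{-i(T-t_1)\SL}f-w\|_2\le1/4,\label{p2}\\
&\|w-g_1\|_2\lesssim\l_0^{-\e},\label{p3}
\end{align}
and, for every admissible $m$,
\begin{equation}\label{p4}
\|m(\SL)w-g_m\|_2\lesssim\l_0^{-\e}\|Bm\|_2+\l_0^{-3/4}(1+\|\widehat m\|_1).
\end{equation}
\end{proposition}

\begin{proof}
The functions $U_\l$ are smooth on $\overline\Omega$ and vanish on $\partial\Omega$, so they lie in the domain of $L_\Omega$. Put
$$
v(t)=\int B(\l)e^{-i\l t}U_\l\,d\l,\qquad w(t)=\frac1{2\l_0}\big(\SL+i\partial_t\big)v(t).
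$$
Then
\begin{equation}\label{duh}
(i\partial_t-\SL)w=-R,\qquad R(t)=\int B(\l)\frac\l{\l_0}e^{-i\l t}R_\l\,d\l .
\end{equation}

Consider the contribution of a single piece to $v$ or to $R$. A derivative of $B$ costs $1/N\lesssim\l_0^{-\e}|I|$. By \eqref{symb} and integration by parts in $\l$, the contribution is negligible when $\dist(t,I)\ge c|I|$. By Plancherel's theorem in $t$, its norm in $L^2(\R;L^2)$ is at most $2\sup_\l\|\rho_\l\|_2$. Hence the Cauchy-Schwarz inequality in $t$ and Proposition \ref{helm} give
\begin{equation}\label{res}
\int_{t_1}^{T}\|R(t)\|_2\,dt\le C\eta,\qquad\int_{T-c_1}^{T+c_1}\|R(t)\|_2\,dt\lesssim\l_0^{-1+4\e}.
\end{equation}
The pieces created by the two end cut-offs are negligible at these times.

Next we compare $w$ with $v$. Since $\|(\SL-\l_0)v\|_2\le\l_0^{-1}\|(L_\Omega-\l_0^2)v\|_2$,
\begin{equation}\label{wv}
\|w-v\|_2\lesssim\l_0^{-1}\|(i\partial_t-\l_0)v\|_2+\l_0^{-2}\|(\partial_t^2+\l_0^2)v\|_2+\l_0^{-1}\|R\|_2 .
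\end{equation}
The first two terms are $\l_0^{-\e}$ times norms of functions of the same form as $v$.

Let $f$ be the restriction of $v(t_1)$ to the part $s\le2t_1$ of the collar. The rest of $v(t_1)$ is negligible. For $s\sim t_1$ every derivative in $\l$ costs $O(1/N)$, because $\l_0^{-2/3}t_1^{1/3}\le1/N$. Thus
$$
\|f(s,\cdot)\|_{L^2(d\nu)}\lesssim N^{1/2}(1+N|s-t_1|)^{-1},
$$
and $\|f\|_2\lesssim1$. As a function on $\Omega$, $f$ is supported in $\{|z|\lesssim t_1,\ |u|\lesssim t_1^2\}$, which has measure $O(t_1^Q)$. H\"older's inequality gives \eqref{p1}.

At $t=t_1$, the same argument bounds the first two terms of \eqref{wv} by $O(\l_0^{-\e})$. By Proposition \ref{helm}, the third is $O(\l_0^{-1}N^{1/2}t_1^{-1/2})=O(\l_0^{-\e})$. So $\|w(t_1)-f\|_2=o(1)$. We take $w=w(T)$. Then \eqref{p2} follows from \eqref{duh} and \eqref{res}, once $\eta$ is fixed small enough.

Let $v_m,w_m$ be defined like $v,w$, with $Bm$ in place of $B$. At $t=T$ all the pieces with $|\sigma-T|\ge c_1$ are negligible. So $v_m(T)-g_m$ is negligible. By \eqref{wv}, Plancherel's theorem in $\sigma$ and Proposition \ref{helm}(iii),
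\begin{equation}\label{wm}
\|w_m(T)-g_m\|_2\lesssim\l_0^{-\e}\|Bm\|_2+\l_0^{-1}.
\end{equation}
For $m=1$ this is \eqref{p3}.

Finally, write an admissible $m$ as $m(\l)=\int k(t)e^{-it\l}dt$. The integral of $|k|$ over $|t|\ge c_1$ is negligible. For $|t|\le c_1$, \eqref{duh} and \eqref{res} give
$$
\|e^{-it\SL}w(T)-w(T+t)\|_2\lesssim\l_0^{-1+4\e}.
$$
Since $\int k(t)w(T+t)\,dt=w_m(T)$, the estimate \eqref{p4} follows from \eqref{wm}.
\end{proof}

\section{A weighted Plancherel estimate on cylinders}

In this section $L$ is given by \eqref{heis}, and $\Omega=\omega\times\R$ with $\omega$ as in Theorem \ref{thm3}. We follow the weighted method of Hebisch \cite{He}, in the form used in \cite{MS,CO}, where the weight is controlled by $1/|\mu|$ after a partial Fourier transform in $u$. A wave can now also travel along the boundary, so the weight has to vanish there too. For $y=(z',u')\in\Omega$ put
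$$
\rho(z)=\min\{|z-z'|,\ \dist(z,\partial\omega)\}.
$$

\begin{proposition}\label{planch}
Let $R\ge1$, let $\widehat H\in L^1$ be supported in $[-R,R]$, and let $K$ be the kernel of $H(L_\Omega)e^{-2L_\Omega}$. For $0\le\gamma<1$, $0<\e<1$ and every $M$,
$$
\int_{|z-z'|\le R^2}\rho(z)^\gamma|K((z,u),y)|^2\,dz\,du\lesssim R^\e\|H\|_\infty^2+R^{-M}\|\widehat H\|_1^2 .
$$
\end{proposition}

\begin{proof}
The Fourier transform in $u$ turns $L_\Omega$ into the magnetic Laplacians $L_\mu=-(\nabla+i\mu z^\perp)^2$ on $\omega$, with Dirichlet conditions. By Plancherel's theorem we must bound $\iint\rho^\gamma|K_\mu(z,z')|^2dz\,d\mu$, where $K_\mu$ is the kernel of $H(L_\mu)e^{-2L_\mu}$.

We have $L_\mu\ge n|\mu|$. By the diamagnetic inequality \cite{Ou}, the kernel of $e^{-L_\mu}$ is dominated by the Euclidean heat kernel. Hence
$$
\int|K_\mu(z,z')|^2dz\lesssim e^{-|\mu|}\|H\|_\infty^2 .
$$
As $\gamma<1$, this handles the region $\rho\le R^\e(1+1/|\mu|)$. It also handles $|\mu|\ge R$, where $\rho\le\mu^2$.

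It remains to show that the kernel of $e^{-(2+it)L_\mu}$ at $(z,z')$ is $O(R^{-M})$ for every $M$ when
$$
|t|\le R,\qquad|\mu|\le R,\qquad R^\e(1+1/|\mu|)\le\rho\le R^2,
$$
where $\rho=\rho(z)$. By Mehler's formula, the heat kernel $k_\zeta$ of the same operator on $\R^n$ is a unimodular gauge factor times
$$
\Big(\frac\mu{2\pi\sinh2\mu\zeta}\Big)^{n/2}\exp\Big(-\frac\mu2\coth(2\mu\zeta)\,|z-z''|^2\Big).
$$
Let $\zeta$ run from $0$ to $1$ and then to $1+it$. On the first leg, $\mu\coth2\mu\zeta\ge1/(2\zeta)$. On the second leg the prefactor is bounded, and
$$
{\rm Re}(\mu\coth2\mu\zeta)\ge|\mu|\tanh2|\mu|\gtrsim(1+1/|\mu|)^{-2},\qquad|\mu\coth2\mu\zeta|\lesssim1+|\mu| .
$$
Let $\chi$ be a smooth cut-off that equals $1$ for $|z''-z|\le\rho/4$ and vanishes for $|z''-z|\ge\rho/2$. Its support lies in $\omega$, and $\|[L_\mu,\chi]k_\zeta(\cdot,z)\|_2=O(R^{-M})$ along the whole path. The Dirichlet semigroup is contractive for ${\rm Re}\,\zeta\ge0$, so Duhamel's formula gives
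$$
\|e^{-(1+it)L_\mu}\delta_z-\chi k_{1+it}(\cdot,z)\|_2=O(R^{-M}).
$$
Pair this with $e^{-L_\mu}\delta_{z'}$. That function is bounded in $L^2$, and it is $O(e^{-c\rho^2})$ on the support of $\chi$. The claim follows.
\end{proof}

\begin{proposition}\label{compact}
Let $s>d/2$. There is $\e>0$ such that, for all $F$ supported in $[1/4,4]$ and all $t>0$, the kernel $K$ of $F(t^2L_\Omega)$ satisfies
$$
\sup_y\int_\Omega|K(x,y)|\,(1+\varrho(x,y)/t)^\e\,dx\lesssim\|F\|_{W_\infty^s}.
$$
\end{proposition}

\begin{proof}
Condition \eqref{mink} is invariant under dilations, so we may take $t=1$. Decompose $F(\l)e^{2\l}=\sum_RH_R(\l)$ over dyadic $R\ge1$, with $\widehat{H_R}$ supported in $[-R,R]$ and
$$
\|H_R\|_\infty\lesssim R^{-s}\|F\|_{W_\infty^s},\qquad\|\widehat{H_R}\|_1\lesssim R^{1/2}\|F\|_\infty .
$$
Let $K_R$ be the kernel of $H_R(L_\Omega)e^{-2L_\Omega}$, and let $R'=R^{1+\e}$. By Theorem \ref{known}(b) and the Cauchy-Schwarz inequality, the region $\varrho\ge R'$ contributes $O(R^{-M}\|F\|_\infty)$.

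On $B(y,R')$ we have $|z-z'|\le R'$, and for each $z$ the variable $u$ lies in an interval of length $O(R'^2)$. So \eqref{mink} gives $\int_{B(y,R')}\rho^{-\gamma}\lesssim R'^{\,Q-\gamma}$ for $\gamma<1$. By the Cauchy-Schwarz inequality and Proposition \ref{planch},
$$
\int_{B(y,R')}|K_R(x,y)|(1+\varrho)^\e dx\lesssim R^{(1+\e)(\frac{Q-\gamma}2+\e)+\frac\e2-s}\|F\|_{W_\infty^s}.
$$
Since $Q-1=d$, the exponent is negative when $\gamma$ is close to $1$ and $\e$ is small. We then sum over $R$.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

\noindent{\bf Proof of Theorem \ref{thm1}.} Let $\Omega$ be the domain of Lemma \ref{domain}. Theorem \ref{known}(a) and interpolation with $L^2$ give $\|L_\Omega^{i\alpha}\|_{p\to p}\lesssim|\alpha|^{Q|1/p-1/2|+\e}$ for $|\alpha|\ge1$. For the lower bound, by duality and complex conjugation, it is enough to consider $L_\Omega^{-i\alpha/2}$ with $\alpha\to+\infty$ and $p<2$.

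Choose $j_*$ with $\Lambda_{j_*}\sim\alpha^{2/5-\e}$. This determines $T\sim\log\alpha$. Put $\l_0=\alpha/T$, so that \eqref{jstar} holds. Let
$$
\varpi(\l)=(T-t_1)\l-\alpha\log\l,\qquad\text{so that}\qquad L_\Omega^{-i\alpha/2}=e^{i\varpi(\SL)}e^{-i(T-t_1)\SL}.
$$
Let $m_0$ be an admissible cut-off equal to $1$ on the support of $B$. On the support of $m_0$ we have $\varpi'=O(T\l_0^{-\e})$, and $\varpi^{(k)}=O(T\l_0^{1-k})$ for $k\ge2$. So $m=m_0e^{i\varpi}$ is admissible. Moreover
$$
\|\widehat m\|_1\lesssim\|m\|_2^{1/2}\|m'\|_2^{1/2}\lesssim\l_0^{1/2},
$$
and the same holds for $m_0$.

By \eqref{p3} and \eqref{p4}, $\|w-m_0(\SL)w\|_2=o(1)$. Applying $e^{i\varpi(\SL)}$ and using \eqref{p4} again, we get $\|e^{i\varpi(\SL)}w-g_m\|_2=o(1)$. With \eqref{p2} and \eqref{gm}, this yields
$$
|\langle L_\Omega^{-i\alpha/2}f,g_m\rangle|\ge1/2 .
$$

The integral defining $g_m$ has the phase $\l(\sigma-T)-\Theta(s_0)+\varpi(\l)$. Since $\Theta(s_0)$ is a constant times $\l^{1/3}$, the second derivative of this phase is $\sim T/\l_0$. The amplitude has total variation $O(N^{-1/2}\l_0^\e)$. By van der Corput's lemma, $\|g_m\|_\infty\lesssim\l_0^{2\e}$. As $\Omega$ is bounded, \eqref{p1} gives
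$$
\|L_\Omega^{-i\alpha/2}\|_{p\to p}\gtrsim\l_0^{(1-2\e)Q(1/p-1/2)-2\e}.
$$
Since $\l_0\sim\alpha/\log\alpha$ and $\e$ is arbitrary, the limit formula follows.

If the weak type estimate holds with order $s$, then $\|L_\Omega^{i\alpha}\|_{p\to p}\lesssim|\alpha|^s$ for $1<p<2$ and $|\alpha|\ge1$. Letting $p\to1$ we find $s\ge Q/2$. Hence $s(\Omega)=Q/2$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{thm2}.} By duality we may assume $p\le2$. Take a real $\chi\in C_c^\infty(\R)$ with $\sum_j\chi(\cdot-j)^2=1$. For the $O(\l_0)$ indices $j$ for which $Bm_j\ne0$, put
$$
m_j(\l)=\chi\big(\l_0^{-\e}(\l-\l_0)-j\big),\qquad F_j(\l)=m_j(\l)e^{-i(T-t_1)\l}.
$$
The $m_j$ are uniformly admissible, and $\|\widehat{m_j}\|_1\lesssim1$. By \eqref{gm}, \eqref{p2} and \eqref{p4},
$$
\sum_j\|g_{m_j}\|_2^2=1+o(1),\qquad\Big(\sum_j\|F_j(\SL)f-g_{m_j}\|_2^2\Big)^{1/2}\le\frac14+o(1).
$$
Also $\sum_j\|g_{m_j}\|_\infty\lesssim\l_0^\e\|B\|_1\lesssim\l_0^{1/2+\e}$. Therefore
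\begin{equation}\label{br}
\frac12\le\sum_j|\langle F_j(\SL)f,g_{m_j}\rangle|\lesssim\l_0^{1/2+\e}\,\|f\|_p\,\max_j\|F_j(\SL)\|_{p\to p}.
\end{equation}

Let $H_j(x)=F_j(\l_0\sqrt x)$. In terms of the Weyl fractional derivative,
$$
H_j(x)=c_\delta\int_0^2H_j^{(\delta+1)}(a)\,a^\delta\,(1-x/a)_+^\delta\,da,\qquad x\ge0 .
$$
We have $\|H_j^{(k)}\|_1\lesssim\l_0^{\e-1}(\l_0T)^k$ for integers $k\ge0$, and hence, by interpolation, for $k=\delta+1$. So uniform boundedness of the means of order $\delta$ implies $\|F_j(\SL)\|_{p\to p}\lesssim\l_0^{\delta+2\e}$. Inserting this and \eqref{p1} in \eqref{br} and letting $\l_0\to\infty$, we obtain
$$
\delta+\frac12+3\e\ge(1-2\e)Q\Big(\frac1p-\frac12\Big).
$$
Now let $\e\to0$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{thm3}.} By \eqref{gap}, only the upper bound needs proof. Let $s>d/2$ and $\sup_t\|\chi_0F(t\cdot)\|_{W^s_\infty}\le1$. Split $F(\l)(1-e^{-r^2\l})$ smoothly into pieces supported where $\l\sim4^j$. After rescaling, the $j$-th piece has $W_\infty^s$ norm $O(\min\{1,4^jr^2\})$. Proposition \ref{compact} gives
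$$
\int_{\varrho(x,y)\ge r}|K_r(x,y)|\,dx\lesssim\sum_{j\in\mathbb Z}\min\{1,4^jr^2\}(1+2^jr)^{-\e}\lesssim1 ,
$$
and Theorem \ref{known}(c) applies. \qed

\end{document}
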